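\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\def\A{{\rm A}}\def\D{{\rm D}}\def\E{{\rm E}}
\def\BMW{{\rm B}}\def\Br{{\rm Br}}\def\He{{\mathcal H}}
\def\MY{{\mathcal Y}}\def\OO{{\mathcal O}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}
\def\he{\hat e}\def\op{{\rm op}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\End}{End}

\title[Semisimplicity of BMW algebras]{Semisimplicity of the
Birman--Murakami--Wenzl Algebras of Types $\D_n$ and $\E_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
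The Birman--Murakami--Wenzl algebras (BMW algebras) of simply laced spherical
type were shown by Cohen and Wales to be semisimple for generic parameters.
We determine all of their semisimple specializations, over fields of any
characteristic. We also determine the commutative coefficient rings over
which they split into matrix algebras over their Hecke algebras. Both results
come from a factorization of discriminants: each factor $\delta-d$ for the
Brauer algebra becomes a factor $\delta-1-[d-1]$ for the BMW algebra, where
$[k]$ is a quantum integer, and there are no other factors apart from units.
\end{abstract}

\maketitle

{\sc keywords:} BMW algebra, Brauer algebra, Gram determinant, Hecke algebra,
Lawrence--Krammer representation, root system, semisimple algebra

\medskip
{\sc AMS Mathematics Subject Classification:} 16K20, 20C08, 20F36, 20F55

\section{Introduction}

Cohen, Gijsbers, and Wales \cite{CGW} attached an algebra $\BMW(M)$ to each
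simply laced Coxeter diagram $M$. For $M=\A_n$ it is the algebra of
\cite{BW,Mur}. After work on $\A_n$ in \cite{MW,Xi} and on $\D_n$ in
\cite{CGWD}, Cohen and Wales \cite[Theorem 1.1]{CW} proved, for all spherical
$M$, that $\BMW(M)$ is free, is semisimple over $\Q(l,\delta)$, and is
cellular over suitable rings. In this paper we replace their generic
semisimplicity statement by a necessary and sufficient condition that is
valid over every field.

For type $\A_n$ such a condition is due to Rui and Si \cite{RS,RS2},
following Wenzl \cite{Wenzl}; see also \cite{GW}. For $\D_n$ and $\E_6$,
Levaillant \cite{LevD,LevE} found some non-semisimple parameters by studying
the generalized Lawrence--Krammer representation. Liu \cite{Liu} described
the Morita type of $\BMW(M)$ for generic parameters. The closest earlier work
is that of Liu and Luan \cite{LL}, who determine when the complex
\emph{Brauer} algebras are semisimple. In the notation below, this is the
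line $l=1$, $m=0$ in characteristic zero. We show that this line governs the
whole parameter space in all characteristics.

Throughout, $M$ is one of $\A_n$, $\D_n$, $\E_6$, $\E_7$, $\E_8$, and $W$ is
its Coxeter group. As in \cite{CW}, put
$$R=\Z[\delta^{\pm1},l^{\pm1},m]/\bigl(m(1-\delta)-(l-l^{-1})\bigr).$$
The $R$-algebra $\BMW(M)$ has generators $g_i,e_i$, for $i$ a node of $M$,
and the relations of Table \ref{rels}, in which $\sim$ denotes adjacency. Its
quotient by the $e_i$ is the Hecke algebra $\He(M)$. The \emph{Brauer
specialization} $l\mapsto1$, $m\mapsto0$ turns it into the Brauer algebra
$\Br(M)$ of \cite{CFW}. A subscript $S$ indicates extension of scalars to a
commutative $R$-algebra $S$.

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
all $i$&$g_i^2=1-mg_i+ml^{-1}e_i$,\quad $g_ie_i=e_ig_i=l^{-1}e_i$,\quad
$e_i^2=\delta e_i$\\
\hline
$i\not\sim j$&$g_ig_j=g_jg_i$,\quad $e_ig_j=g_je_i$,\quad $e_ie_j=e_je_i$\\
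\hline
$i\sim j$&$g_ig_jg_i=g_jg_ig_j$,\quad $g_jg_ie_j=e_ie_j=e_ig_jg_i$\\
&$g_je_ig_j=g_ie_jg_i+m(e_jg_i-e_ig_j+g_ie_j-g_je_i)+m^2(e_j-e_i)$\\
&$g_je_ie_j=g_ie_j+m(e_j-e_ie_j)$,\quad $e_ig_je_i=le_i$\\
&$e_je_ig_j=e_jg_i+m(e_j-e_je_i)$,\quad $e_ie_je_i=e_i$\\
\hline
\end{tabular}
\smallskip
\caption{The defining relations of $\BMW(M)$}\label{rels}
\end{table}

Let $\Sigma(M)$ be the set of nonzero complex values of $\delta$ at which the
complex Brauer algebra of type $M$ is not semisimple. It is given in Table
\ref{sigma}, where
$$Z(n)=\{d\text{ even}\mid 4-2n\le d\le n-2\}\cup
\{d\text{ odd}\mid 4-n\le d\le n-2\}.$$
The determination of $\Sigma(M)$ is due to Rui \cite{Rui} for type $\A$ and
to Liu and Luan \cite{LL} for types $\D$ and $\E$; see also Section
\ref{sec:sets}.

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
$M$&$\Sigma(M)$ consists of the nonzero numbers among\\
\hline
$\A_{n-1}$&$Z(n)$\\
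$\D_n$&$Z(n)\cup 2Z(n)$\\
$\E_6$&$-20,-14,-12$; even $d\in[-8,10]$; $-5,-3,1,5,7$\\
$\E_7$&$-32,-24,-20$; even $d\in[-16,16]$; odd $d\in[-5,7]$\\
$\E_8$&$-56,-44,-36,-32,-26,-24,26,28$; even $d\in[-20,22]$;\\
&odd $d\in[-11,13]$ other than $-3$ and $5$\\
\hline
\end{tabular}
\smallskip
\caption{The sets $\Sigma(M)$}\label{sigma}
\end{table}

Let $\Lambda=R[q]/(q^2+mq-1)$, so that $m=q^{-1}-q$. Write $[k]$ for the
Laurent polynomial $(q^k-q^{-k})/(q-q^{-1})$, and put
$$p_d=\delta-1-[d-1]\quad(d\in\Z),\qquad P_M=\prod_{d\in\Sigma(M)}p_d .$$
In $\Lambda$ we have
\begin{equation}\label{pd}
(q-q^{-1})\,l\,p_d=(l-q^{d-1})(l+q^{1-d}).
\end{equation}
We will see that $P_M$ lies in $R$. Type $\A_n$ has no bad primes. The bad
primes are $2$ for $\D_n$; $2,3$ for $\E_6$ and $\E_7$; and $2,3,5$ for
$\E_8$.

\begin{Thm}\label{main}
Let $M$ be a connected simply laced spherical Coxeter diagram.
\begin{enumerate}[(i)]
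\item Let $R\to K$ be a homomorphism to a field. Then $\BMW(M)_K$ is
semisimple if and only if $\He(M)_K$ is semisimple and $P_M\ne0$ in $K$.
\item Suppose in addition that $K$ is algebraically closed, and choose
$q\in K$ with $m=q^{-1}-q$. Then $\BMW(M)_K$ is semisimple if and only if the
characteristic of $K$ is not a bad prime, $\sum_{w\in W}q^{2\ell(w)}\ne0$, and
$$\delta\ne1+[d-1]\quad\text{for all }d\in\Sigma(M).$$
If $q^2\neq1$, the last condition says that $l\ne q^{d-1}$ and
$l\ne-q^{1-d}$ for all $d\in\Sigma(M)$.
\item Let $S$ be a commutative $R$-algebra. There is an isomorphism of
$S$-algebras
\begin{equation}\label{split}
\BMW(M)_S\cong\bigoplus_{Y\in\MY}\Mat_{n_Y}\bigl(\He(M_Y)_S\bigr)
\end{equation}
if and only if $P_M$ is invertible in $S$.
\end{enumerate}
\end{Thm}

Here $\ell$ is the length function of $W$. The set $\MY$ indexes the
$W$-orbits of admissible sets of roots, $n_Y$ is the size of an orbit, and
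$M_Y$ is a subdiagram of $M$; these are recalled in Section
\ref{sec:details}. The case $K=\Q(l,\delta)$ of (i) is
\cite[Theorem 1.1(ii)]{CW}. Part (iii) allows bad primes and roots of unity.
Taking $q=l=1$ in (i) extends the simply laced case of \cite{LL} to positive
characteristic.

\begin{Cor}
Over a field $K$, the Brauer algebra of type $M$ with parameter
$\delta\in K^\times$ is semisimple if and only if $|W|\ne0$ in $K$ and
$\delta$ is not the image in $K$ of an element of $\Sigma(M)$.
\end{Cor}

The proof of Theorem \ref{main} starts from the bases of
\cite{MW,Xi,CGWD,CW} and is then uniform in $M$. It does not use Table
\ref{sigma}, so the preprint \cite{LL} is needed only to make the answer
explicit.

The paper is organized as follows. Section \ref{sec:details} states the
results we quote and the factorization theorem on which Theorem \ref{main}
rests. Section \ref{sec:layers} relates semisimplicity to discriminants.
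Sections \ref{sec:twist} and \ref{sec:pole} each restrict the possible zeros
of a discriminant, and Section \ref{sec:fact} combines the two restrictions.
Section \ref{sec:sets} deals with the sets $\Sigma(\E_n)$. Section
\ref{sec:concl} contains the proof of Theorem \ref{main} and an application
to Lawrence--Krammer representations.

\section{Detailed statements}\label{sec:details}

We write $\BMW$ for $\BMW(M)$. Reversal of words defines an anti-involution
$x\mapsto x^\op$ of $\BMW$. The ring $\Lambda$ is free of rank two over $R$.
It is the quotient of $\Z[q^{\pm1},l^{\pm1},\delta^{\pm1}]$ by the
irreducible element $(q-q^{-1})(\delta-1)-(l-l^{-1})$, so both $\Lambda$ and
$R$ are domains.

Let $\Phi^+$ be the set of positive roots, $\al_i$ the simple roots, and
$N=|\Phi^+|$. Roots have square norm $2$, and $r_\be$ is the reflection in
$\be$. By ignoring signs, we let $W$ act on $\Phi^+$. This action is
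transitive. A set $B$ of mutually orthogonal positive roots is
\emph{admissible} if it contains, up to sign, the root
$2\ga-\sum_k(\ga,\be_k)\be_k$ whenever a root $\ga$ has inner product $\pm1$
with each of three distinct members $\be_1,\be_2,\be_3$ of $B$. By
\cite[Theorem 3.6]{CFW}, the generators $e_i$ act on admissible sets. We only
need that $\al_i\in e_iB$, and that $e_iB=B$ if $\al_i\in B$.

For a coclique $Y$ of $M$, let $B_Y$ be the smallest admissible set
containing all $\al_i$ with $i\in Y$. Put
$$t_Y=|B_Y|,\qquad n_Y=|WB_Y|,\qquad \he_i=\delta^{-1}e_i,\qquad
\he_Y=\prod_{i\in Y}\he_i .$$
The elements $\he_Y$ are idempotents. We fix the set $\MY$ of cocliques used
in \cite{CGWD,CW}, for which the $B_Y$ represent the $W$-orbits of admissible
sets. Those papers assign a subdiagram $M_Y$ of $M$ to each $Y\in\MY$, with
$M_\emptyset=M$.

\begin{Thm}[\cite{MW,Xi,CGWD,CW}]\label{quoted}
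The members of $\MY$ can be numbered $Y_0=\emptyset,Y_1,\dots,Y_s$ so that
the following holds. Let $J_j$ be the ideal of $\BMW$ generated by
$\he_{Y_j},\dots,\he_{Y_s}$, with $J_{s+1}=0$. For $Y=Y_j$, put
$$V_Y=(\BMW/J_{j+1})\he_Y,\qquad \He_Y=\he_Y(\BMW/J_{j+1})\he_Y.$$
\begin{enumerate}[(i)]
\item The $R$-algebra $\He_Y$ is isomorphic to $\He(M_Y)$.
\item There are monomials $a_B\in\BMW\he_Y$ $(B\in WB_Y)$ in the generators
and $\delta^{\pm1}$ that form a basis of the right $\He_Y$-module $V_Y$. The
map $(x_{BC})\mapsto\sum a_Bx_{BC}a_C^\op$ is a bijection from
$\Mat_{n_Y}(\He_Y)$ onto $J_j/J_{j+1}$.
\item In the Brauer specialization of $V_Y$, we have $e_ia_B=a_{e_iB}u$ for a
unit $u$ of the specialized $\He_Y$ if $e_iB\in WB_Y$, and $e_ia_B=0$
otherwise.
\end{enumerate}
\end{Thm}

This is the filtration from which cellularity is derived in these papers. For
$\E_n$, see Theorems 2.7 and 2.13, Proposition 7.9, and the proof of Theorem
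7.12 in the arXiv version of \cite{CW}. The filtration exists over $R$, as
the ring is enlarged there only to obtain cellular bases of the Hecke
algebras. All layers are free, so the theorem is compatible with extension of
scalars.

\begin{Def}
Let $\Gamma_Y$ be the matrix $(a_B^\op a_C)_{B,C}\in\Mat_{n_Y}(\He_Y)$. The
\emph{discriminant} $D_Y\in R$ is the determinant of left multiplication by
$\Gamma_Y$ on the free $R$-module $\He_Y^{n_Y}$. Its Brauer specialization is
denoted by $\overline D_Y\in\Z[\delta^{\pm1}]$.
\end{Def}

Thus $\Gamma_Y$ is invertible over $\He_{Y,S}$ exactly when $D_Y$ is
invertible in $S$. The Brauer algebra is semisimple over $\Q(\delta)$ by
\cite[Theorem 1.1]{CFW}. Proposition \ref{test} below therefore shows that
$\overline D_Y\ne0$. It also shows that $\Sigma(M)$ is the set of nonzero
roots of $\prod_Y\overline D_Y$. Our principal technical result says that
$\overline D_Y$ determines $D_Y$ up to a unit.

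\begin{Thm}\label{fact}
The nonzero roots of $\overline D_Y$ are integers. If $k_Y(d)$ denotes the
multiplicity of $d$ as a root, then
$$D_Y=u\prod_{d\in\Z\setminus\{0\}}p_d^{\,k_Y(d)}$$
for a unit $u$ of $\Lambda$. Moreover, $k_Y(d)=k_Y(2-d)$ for odd $d$.
\end{Thm}

It will be derived from the following two propositions.

\begin{Prop}\label{binomial}
Let $\Lambda\to K$ be a homomorphism to a field. If $D_Y=0$ in $K$, then
$l^{2a}=\pm q^b$ in $K$ for some integers $a>0$ and $b$.
\end{Prop}

\begin{Prop}\label{pole}
Let $\Lambda\to\C((h))$ be a homomorphism sending $q$ and $l$ to units of
$\C[[h]]$ with $q^2\equiv1$ and $l^2\not\equiv1$ modulo $h$. Then $D_Y\ne0$
in $\C((h))$ for all $Y\in\MY$.
\end{Prop}

The first confines the zeros of $D_Y$ to curves $l=\zeta q^r$, with $\zeta$ a
root of unity and $r$ rational. The second forces $\zeta=\pm1$ and $r\in\Z$.
Up to a sign symmetry, the curves that remain pass through $q=l=1$, where the
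Brauer algebra detects them.

\section{The layers}\label{sec:layers}

We begin with two facts of a standard kind; compare K\"onig and Xi \cite{KX}.
In this section $K$ is a field that is an $R$-algebra. For an
$\He_{Y,K}$-module $E$, put
$$\Delta(Y,E)=V_{Y,K}\otimes_{\He_{Y,K}}E,\qquad
\rad(Y,E)=\{v\in\Delta(Y,E)\mid \he_Y\BMW_Kv=0\}.$$
The subspace $\he_Y\Delta(Y,E)=E$ generates $\Delta(Y,E)$. By Theorem
\ref{quoted}(ii), a vector lies in the submodule $\rad(Y,E)$ exactly when all
$a_B^\op$ annihilate it. So the basis $(a_B)$ identifies $\Delta(Y,E)$ with
$E^{n_Y}$, and $\rad(Y,E)$ with the kernel of $\Gamma_Y$ on $E^{n_Y}$.

\begin{Lm}\label{simple}
If $E$ is simple, then $\rad(Y,E)$ is the unique maximal submodule of
$\Delta(Y,E)$. Every simple $\BMW_K$-module is a quotient of some
$\Delta(Y,E)$ with $E$ simple.
\end{Lm}

\begin{proof}
A proper submodule $U$ has $\he_YU\ne E$, so $\he_YU=0$ and
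$U\subseteq\rad(Y,E)$. The latter is proper because $\he_Y$ annihilates it.
Given a simple module $L$, let $Y=Y_j$ be the last member of $\MY$ with
$\he_YL\ne0$. Then $J_{j+1}L=0$, the $\He_{Y,K}$-module $\he_YL$ is simple,
and multiplication maps $\Delta(Y,\he_YL)$ onto $L$.
\end{proof}

\begin{Prop}\label{test}
\begin{enumerate}[(i)]
\item An isomorphism \eqref{split} exists if and only if all $D_Y$ are
invertible in $S$.
\item The algebra $\BMW_K$ is semisimple if and only if $\He(M)_K$ is
semisimple and all $D_Y$ are nonzero in $K$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i). Theorem \ref{quoted}(ii) identifies $J_j/J_{j+1}$ with
$\Mat_{n_Y}(\He_Y)$ under the product $x\circ y=x\Gamma_Yy$. If $\Gamma_Y$ is
invertible over $S$, then $x\mapsto x\Gamma_Y$ is an isomorphism onto the
usual matrix algebra. An ideal having an identity element is a direct factor,
so \eqref{split} follows by splitting off one layer at a time.

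Conversely, assume \eqref{split}. It suffices to show that $D_Y\ne0$ in the
algebraic closure $K$ of each residue field of $S$. We compute the sum of the
squares of the dimensions of the simple modules on each side of
\eqref{split}. Lemma \ref{simple} gives
$$\sum_{Y,E}(n_Y\dim E)^2\le
\sum_{Y,E}\rk\bigl(\Gamma_Y\text{ on }E^{n_Y}\bigr)^2,$$
where $E$ runs over the simple $\He_{Y,K}$-modules. Hence $\Gamma_Y$ acts
invertibly on every simple module of $\Mat_{n_Y}(\He_{Y,K})$, and so is
invertible.

(ii). If $\BMW_K$ is semisimple, so is its quotient $\He(M)_K$, and each
layer has an identity element $x$. Then $x\Gamma_Y=x\circ1=1$, so $D_Y\ne0$.

For the converse, by (i) it suffices to show that $\He(M_Y)_K$ is semisimple.
The algebra $\He(M)_K$ is free over this parabolic subalgebra and contains it
as a bimodule direct summand. So each $\He(M_Y)_K$-module is a summand of the
restriction of the module induced from it. That restriction is projective, as
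$\He(M)_K$ is semisimple.
\end{proof}

\begin{Lm}\label{support}
Let $X$ be a coclique of $M$. In the Brauer specialization, $\he_XV_Y$ is the
direct sum of the $a_B\He_Y$ with $B\in WB_Y$ and $B\supseteq B_X$.
\end{Lm}

\begin{proof}
By Theorem \ref{quoted}(iii), the image of $\he_i$ lies in the sum of the
$a_B\He_Y$ with $\al_i\in B$. For such $B$ we have $\he_ia_B=a_Bu$, where $u$
is invertible and idempotent, so $u=1$. This settles $X=\{i\}$. In general,
the image of a product of commuting idempotents is the intersection of their
images.
\end{proof}

\begin{Lm}\label{link}
If $D_Y=0$ in $K$, there is a nonzero homomorphism of $\BMW_K$-modules
$V_{X,K}\to V_{Y,K}$ for some $X\in\MY$ with $t_X<t_Y$.
\end{Lm}

\begin{proof}
The submodule $U=\rad(Y,\He_{Y,K})$ of $V_{Y,K}$ is nonzero and is
annihilated by $\he_Y$. Let $X=Y_j$ be the last member of $\MY$ with
$\he_XU\ne0$. Then $X\ne Y$ and $J_{j+1}U=0$. Any nonzero $v\in\he_XU$
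gives a nonzero homomorphism $V_{X,K}\to V_{Y,K}$, $x\mapsto xv$.

In particular $\he_XV_Y\ne0$. This is a finitely generated projective module
over the domain $R$, so its Brauer specialization is nonzero too. By Lemma
\ref{support}, some member of $WB_Y$ contains $B_X$. The containment is
proper, as $X\ne Y$.
\end{proof}

\section{The full twist}\label{sec:twist}

In this section we prove Proposition \ref{binomial}. We first express $t_Y$
in terms of the rank of $\he_1$.

\begin{Lm}\label{ratio}
Let $\Lambda\to K$ be a homomorphism to a field of characteristic zero in
which $q$ is transcendental over $\Q$. Then $V_{Y,K}$ is a direct sum of
modules $\Delta$ satisfying
$$\End_{\BMW_K}(\Delta)=K,\qquad
N\cdot\rk(\he_1\text{ on }\Delta)=t_Y\dim\Delta.$$
\end{Lm}

\begin{proof}
The Hecke algebra of type $M_Y$ is split semisimple over $\Q(q)$; see
\cite[Theorem 9.3.5]{GP}. So $V_{Y,K}$ is a direct sum of modules
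$\Delta=\Delta(Y,E)$, with $E$ absolutely simple and defined over $\Q(q)$. An
endomorphism of $\Delta$ is determined by its restriction to
$\he_Y\Delta=E$, and hence is a scalar.

Choose a form of $E$ that is free over the principal ideal domain
$\Q[q^{\pm1}]$. It gives a form of $\Delta$ that is free over the domain
$\Lambda\otimes\Q$. The trace of the idempotent $\he_1$ on this form is an
integer, and equals the rank of $\he_1$ over every field of characteristic
zero to which we specialize. At $q=l=1$, Lemma \ref{support} shows that the
rank is $\dim E$ times the number of $B\in WB_Y$ containing $\al_1$. As $W$
is transitive on $\Phi^+$, this number is $t_Yn_Y/N$.
\end{proof}

Central elements were used to restrict the parameters of the classical Brauer
algebra in \cite{DWH}. The determinant argument below is Springer's argument
for Hecke algebras; see \cite[Section 9.2]{GP}.

\begin{proof}[Proof of Proposition \ref{binomial}]
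Let $z\in\BMW$ be the square of the product of the $g_i$ along a reduced
expression of the longest element of $W$. It is a product of $2N$ generators,
and it commutes with all $g_i$ by \cite{BS}. We have
\begin{equation}\label{cubic}
(g_i-q)(g_i+q^{-1})=ml^{-1}e_i,\qquad (g_i-l^{-1})e_i=0.
\end{equation}
So over $F=\Q(q,l)$ the $g_i$ generate $\BMW_F$, and $z$ is central.

Let $\Delta$ be a summand of $V_{Y,F}$ as in Lemma \ref{ratio}. Then $z$ acts
on $\Delta$ by a scalar $\omega\in F$. By \eqref{cubic}, $g_1$ is
diagonalizable with eigenvalues among $q$, $-q^{-1}$, $l^{-1}$, and the
multiplicity of $l^{-1}$ is the rank of $\he_1$. The $g_i$ are mutually
conjugate, so
$$\omega^{\dim\Delta}=\det(g_1)^{2N}\in q^{\Z}\,l^{-2t_Y\dim\Delta}.$$
Unique factorization gives $\omega=\pm q^bl^{-2t_Y}$ with $b\in\Z$.

Thus a product of factors $z\mp q^bl^{-2t_Y}$ annihilates $V_{Y,F}$. It
therefore annihilates the free module $V_{Y,\Lambda}$, and hence $V_{Y,K}$.
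The same applies to every member of $\MY$. If $D_Y=0$ in $K$, Lemma
\ref{link} shows that $z$ has a common eigenvalue on $V_{X,K}$ and $V_{Y,K}$
for some $X$ with $t_X<t_Y$. The assertion follows with $a=t_Y-t_X$.
\end{proof}

\section{Reduction at a pole of $\delta$}\label{sec:pole}

This section contains the proof of Proposition \ref{pole}. Put
$\OO=\C[[h]]$ and $K=\C((h))$, and assume the hypotheses of that proposition.
Then $m\in h\OO$, whereas $m\delta=m-(l-l^{-1})$ is a unit of $\OO$. Hence
$m\ne0$ and $\delta^{-1}\in h\OO$. In particular, $q$ is not constant, and so
is transcendental over $\Q$.

Let $\mathcal A$ be the $\OO$-subalgebra of $\BMW_K$ generated by the $g_i$
and the $\he_i$. By \eqref{cubic}, each $g_i$ is invertible in $\mathcal A$.
The next lemma adapts the proof of finite dimensionality in \cite{CGW} to
these generators.

\begin{Lm}\label{finite}
The $\OO$-module $\mathcal A$ is free of finite rank.
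\end{Lm}

\begin{proof}
A word in the $g_i$ and $\he_i$ has an underlying sequence of nodes. A word
with sequence $(i,i)$ is an $\OO$-combination of shorter words, because
\begin{equation}\label{square}
g_i^2=1-mg_i+(m\delta)l^{-1}\he_i,\qquad g_i\he_i=\he_ig_i=l^{-1}\he_i,
\qquad\he_i^2=\he_i.
\end{equation}
Letters at non-adjacent nodes commute. For $i\sim j$, Table \ref{rels} gives
\begin{align*}
g_jg_ig_j&=g_ig_jg_i,\\
g_jg_i\he_j&=\he_ig_jg_i,\\
g_j\he_ig_j&=g_i\he_jg_i+m(\he_jg_i-\he_ig_j+g_i\he_j-g_j\he_i)
+m^2(\he_j-\he_i),\\
g_j\he_i\he_j&=\delta^{-1}(g_i\he_j+m\he_j)-m\he_i\he_j,\\
\he_jg_i\he_j&=l\delta^{-1}\he_j,\\
\he_j\he_i\he_j&=\delta^{-2}\he_j,
\end{align*}
together with the reversed relations. All coefficients lie in $\OO$. So each
of the eight words with sequence $(j,i,j)$ is an $\OO$-combination of words
with sequence $(i,j,i)$ and shorter words.

A sequence of more than $N$ nodes is not a reduced expression in $W$. By Tits
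\cite{Tits}, braid moves transform it into a sequence with two equal
neighbouring entries. Hence each word of length greater than $N$ is an
$\OO$-combination of shorter words. Thus $\mathcal A$ is finitely generated.
It is also torsion free.
\end{proof}

\begin{Lm}\label{nu}
The algebra $\mathcal A/h\mathcal A$ has a central element $\nu$ that is a
sum of $N$ conjugates of $\he_1$.
\end{Lm}

\begin{proof}
We work in $\mathcal A/h\mathcal A$ and write $x\cdot f=xfx^{-1}$. By
\eqref{square}, $g_k^2=1+\kappa\he_k$ with $\kappa\in\C^\times$. So the $g_k$
generate the algebra. For $j\sim k$ we have $g_kg_j\cdot\he_k=\he_j$ and
$\he_j\he_k=\delta^{-1}g_kg_j\he_k=0$. In particular, $g_k^2$ commutes with
every $\he_j$.

By induction on the height of $\be\in\Phi^+$, we construct elements $f_\be$
with $f_{\al_i}=\he_i$ such that, for each node $k$,
\begin{enumerate}[(a)]
\item $f_\be=g_k\cdot f_{\be-\al_k}$ if $(\be,\al_k)=1$;
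\item $g_k\cdot f_\be=f_\be$ if $(\be,\al_k)\in\{0,2\}$;
\item $g_k^2\cdot f_\be=f_\be$ if $(\be,\al_k)=-1$.
\end{enumerate}
For simple $\be$, (a) is vacuous, (b) follows from Table \ref{rels}, and (c)
was just observed. Otherwise, choose $j$ with $(\be,\al_j)=1$, put
$\ga=\be-\al_j$, and define $f_\be=g_j\cdot f_\ga$. Note that
$(\ga,\al_j)=-1$. Let $k\ne j$.

Suppose $k\not\sim j$. Then $(\ga,\al_k)=(\be,\al_k)$ and $g_k$ commutes with
$g_j$, so (b) and (c) are inherited from $\ga$. In case (a),
$$f_\be=g_jg_k\cdot f_{\ga-\al_k}=g_kg_j\cdot f_{\ga-\al_k}
=g_k\cdot f_{\be-\al_k}.$$

Suppose $k\sim j$, so that $(\ga,\al_k)=(\be,\al_k)+1$. In case (a) we have
$\ga=\al_k$, and
$f_\be=g_j\cdot\he_k=g_k^{-1}\cdot\he_j=g_k\cdot\he_j$, as required. In case
(b), the positive root $\eta=\ga-\al_k$ is orthogonal to $\al_j$, and
$$g_k\cdot f_\be=g_kg_jg_k\cdot f_\eta=g_jg_kg_j\cdot f_\eta
=g_jg_k\cdot f_\eta=f_\be.$$
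In case (c), both $g_k$ and $g_j^2$ fix $f_\ga$, so
$$g_k^2\cdot f_\be=g_k^2g_j\cdot f_\ga=g_jg_kg_j^2g_k^{-1}\cdot f_\ga=f_\be.$$
This completes the construction.

Properties (a)--(c) give $g_k\cdot f_\be=f_{r_{\al_k}\be}$ for all $k$ and
$\be$, with signs of roots ignored. So $\nu=\sum_\be f_\be$ is central. Each
$f_\be$ is conjugate to some $\he_i$, and hence to $\he_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pole}]
The projections onto the generalized eigenspaces of $\nu$ are central
idempotents of $\mathcal A/h\mathcal A$. By Lemma \ref{finite} and the
completeness of $\OO$, they lift to orthogonal idempotents $c_x\in\mathcal A$
with sum $1$, indexed by the eigenvalues $x$ of $\nu$. The direct summands
$c_x\mathcal A(1-c_x)$ and $(1-c_x)\mathcal Ac_x$ of $\mathcal A$ vanish
modulo $h$, so they vanish. Hence $c_x$ is central in $\mathcal A$, and so in
$\BMW_K$.

Let $\Delta$ be a summand of $V_{Y,K}$ as in Lemma \ref{ratio}. As
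$\End_{\BMW_K}(\Delta)=K$, some $c_x$ acts as the identity on $\Delta$. By
Lemma \ref{finite}, $\Delta$ has an $\mathcal A$-stable $\OO$-lattice $L$.
The only eigenvalue of $\nu$ on $L/hL$ is $x$. The idempotent $\he_1$ has the
same rank on $L/hL$ as on $\Delta$. Taking the trace of $\nu$ on $L/hL$, we
find
$$x\dim\Delta=N\cdot\rk(\he_1\text{ on }\Delta)=t_Y\dim\Delta.$$
Thus $c_{t_Y}$ acts as the identity on $V_{Y,K}$, for every $Y\in\MY$.
Consequently there is no nonzero homomorphism $V_{X,K}\to V_{Y,K}$ when
$t_X\ne t_Y$. By Lemma \ref{link}, $D_Y\ne0$.
\end{proof}

\section{Factorization of the discriminants}\label{sec:fact}

In this section we prove Theorem \ref{fact}. Put $\Lambda'=\Lambda[m^{-1}]$.
As $p_0=\delta$, equation \eqref{pd} shows that $\Lambda'$ is obtained from
$\Z[q^{\pm1},l^{\pm1}]$ by inverting $q-1$, $q+1$, $l-q^{-1}$, and $l+q$. So
it is a unique factorization domain.

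\begin{Lm}\label{primes}
Each prime factor $\psi$ of $D_Y$ in $\Lambda'$ is, up to a unit, of the form
$l\pm q^r$ with $r\in\Z$.
\end{Lm}

\begin{proof}
We take $\psi$ to be a prime of $\Z[q^{\pm1},l^{\pm1}]$. Proposition
\ref{binomial}, applied to the field of fractions of $\Lambda'/(\psi)$, shows
that $\psi$ divides some $l^{2a}\mp q^b$ with $a>0$. So we may assume that
$\psi$ is a monic polynomial in $l$ of positive degree over $\Z[q^{\pm1}]$.

Substitute $q=\exp(x)$ and factor $l^{2a}\mp q^b$ over the field of
meromorphic functions of $x$. We find a root of unity $\zeta$ such that, with
$r=b/2a$,
$$\psi\bigl(\exp(x),\zeta\exp(rx)\bigr)=0\qquad\text{for all }x\in\C.$$
Let $x_0\in\{0,\pi\sqrt{-1}\}$. Expansion at $x=x_0+h$ gives a homomorphism
$\Z[q^{\pm1},l^{\pm1}]\to\C[[h]]$. Its kernel is $(\psi)$, because the image
of $q$ is transcendental and $\psi$ is monic and irreducible. It therefore
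extends to a homomorphism $\Lambda'\to\C((h))$ annihilating $D_Y$.

Here $q^2\equiv1$ modulo $h$, so Proposition \ref{pole} gives $l^2\equiv1$.
That is, $\zeta^2\exp(2rx_0)=1$. The two values of $x_0$ yield $\zeta=\pm1$
and $r\in\Z$. Now $l-\zeta q^r$ lies in the kernel $(\psi)$, and the lemma
follows.
\end{proof}

Let $\sigma$ be the automorphism of $\Lambda$ given by $q\mapsto q^{-1}$,
$l\mapsto-l$, $\delta\mapsto\delta$. It sends $m$ to $-m$ and fixes each
$p_d$. The relations of Table \ref{rels} are homogeneous for the
$\Z/2$-grading in which $g_i,l,m$ are odd and $e_i,\delta$ are even. So
$\sigma$ extends to a semilinear automorphism of $\BMW_\Lambda$ with
$g_i\mapsto-g_i$ and $e_i\mapsto e_i$.

\begin{proof}[Proof of Theorem \ref{fact}]
The automorphism $\sigma$ preserves each $J_j$, fixes $\he_Y$, and sends
$a_B$ to $\pm a_B$. So $\sigma(\Gamma_Y)$ is the conjugate of $\Gamma_Y$ by a
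diagonal matrix of signs, and $\sigma(D_Y)=D_Y$. As
$\sigma(l-q^{d-1})=-(l+q^{1-d})$, for $d\ne0$ these two primes divide $D_Y$
equally often. By Lemma \ref{primes} and \eqref{pd},
\begin{equation}\label{prod}
D_Y=u\prod_{d\ne0}p_d^{\,k(d)}
\end{equation}
with integers $k(d)\ge0$ and a $\sigma$-invariant unit $u$ of $\Lambda'$. By
invariance, $l-q^{-1}$ and $l+q$ have the same exponent in $u$. Hence
$$u=\pm q^al^b\delta^e(q-1)^c(q+1)^{c'}$$
for certain integers $a,b,e,c,c'$.

Move any negative powers of $q\pm1$ to the left hand side of \eqref{prod}.
This gives an equation in $\Lambda$. Apply to it the two homomorphisms
$\Lambda\to\Q(\delta)$ with $l\mapsto1$ and $q\mapsto\pm1$. Both send $D_Y$
to $\overline D_Y\ne0$, and neither annihilates any $p_d$. Therefore
$c=c'=0$, and $u$ is a unit of $\Lambda$.

The homomorphism with $q\mapsto1$ now gives
$\overline D_Y=\pm\delta^e\prod(\delta-d)^{k(d)}$. So the nonzero roots of
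$\overline D_Y$ are integers, and $k(d)=k_Y(d)$. The homomorphism with
$q\mapsto-1$ sends $p_d$ to $\delta-d$ for even $d$ and to $\delta-(2-d)$ for
odd $d$. Comparing the two factorizations of $\overline D_Y$ gives the last
assertion.
\end{proof}

\section{The sets $\Sigma(\E_n)$}\label{sec:sets}

The main theorem of \cite{LL} states that, for $\delta\in\C^\times$, the
Brauer algebra of type $\D_n$ is semisimple if and only if
$\delta\notin Z(n)\cup2Z(n)$. For $\E_6$, $\E_7$, $\E_8$, it states that the
algebra is semisimple if and only if $\delta$ avoids a certain set of $17$,
$26$, $40$ elements, respectively. In this section we recover the last three
rows of Table \ref{sigma} from these sizes. The method is not new. It goes
back to Hanlon and Wales \cite{HW} for type $\A_n$, and reflection class sums
are also used in \cite{LL}.

Let $M=\E_n$. The stabilizer of $\al_n\in\Phi^+$ is
$\langle r_{\al_n}\rangle\times W'$, where $W'$ is the reflection group of
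type $\A_5$, $\D_6$, or $\E_7$ on the roots orthogonal to $\al_n$. For an
irreducible representation $\mu$ of $W$, let $\mu^\pm$ be the representations
of $W'$ on the $\pm1$-eigenspaces of $r_{\al_n}$. For an irreducible
representation $\lambda$ of a reflection group, let $c(\lambda)$ be the
scalar by which the sum of all its reflections acts.

For $\lambda$ an irreducible complex representation of $W'$, let
$U(\lambda)=\bigoplus_{\ga\in\Phi^+}U_\ga$ be the $W$-module induced from
$1\otimes\lambda$. By \cite[Theorem 3.6(ii)]{CFW}, it is a module for the
Brauer algebra. The conjugate $e_\al$ of $e_n$ belonging to $\al\in\Phi^+$
acts on $U_\ga$ by $\delta$ if $\ga=\al$, by $0$ if $\ga\perp\al$, and by
$r_\ga r_\al$ otherwise.

\begin{Lm}\label{first}
Let $\delta\in\C^\times$. The $e_\al$ have a nonzero common kernel on
$U(\lambda)$ if and only if $\delta=1+c(\lambda)-c(\mu)$ for some $\mu$ such
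that $\lambda$ occurs in $\mu^+$. In that case $\delta\in\Sigma(M)$.
\end{Lm}

\begin{proof}
As $e_\al U(\lambda)\subseteq U_\al$, the common kernel is the kernel of
$\sum_\al e_\al$. Let $v\in U_\ga$. Then $r_\ga v=v$, so
$r_\ga r_\al v=r_{r_\ga\al}v$. Hence
$$\sum_{\al\in\Phi^+}e_\al v=\delta v+\sum_{(\al,\ga)=\pm1}r_\al v
=\Bigl(\delta-1-c(\lambda)+\sum_{\al\in\Phi^+}r_\al\Bigr)v.$$
The first assertion follows by Frobenius reciprocity. The common kernel is a
submodule annihilated by $e_n$. If it is nonzero, it is not a direct summand,
since $e_nU(\lambda)$ generates $U(\lambda)$.
\end{proof}

By tensoring with the sign character, a constituent $\lambda$ of $\mu^-$
likewise gives the value $1-c(\lambda)+c(\mu)$. Table \ref{wit} lists some
constituents $\lambda$ of $\mu^\pm$, each followed by the value it gives. For
the restrictions of characters, see \cite{Alvis}. The labels are those of
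\cite{Carter}, with partitions for $\A_5$ and pairs of partitions for $\D_6$.
The label $(3.3)$ stands for one of the two characters attached to that pair.
For $\A_5$, $c(\lambda)$ is the sum of the contents of the boxes of
$\lambda$, and for $\D_6$ it is twice that sum.

\begin{table}[ht]
\footnotesize
$$\begin{array}{|c|lr|l|l|}
\hline
M&\mu&c(\mu)&\text{in }\mu^+&\text{in }\mu^-\\
\hline
\E_6&\phi_{1,0}&36&(6){:}\,-20&\\
&\phi_{6,1}&24&(51){:}\,-14&(6){:}\,10\\
&\phi_{20,2}&18&(6){:}\,-2,\ (51){:}\,-8,\ (42){:}\,-12&\\
&\phi_{15,4}&12&(6){:}\,4,\ (42){:}\,-6&\\
&\phi_{30,3}&12&&(6){:}\,-2,\ (42){:}\,8\\
&\phi_{64,4}&9&(51){:}\,1,\ (42){:}\,-3,\ (411){:}\,-5&\\
&\phi_{81,6}&4&(42){:}\,2&(51){:}\,-4\\
&\phi_{60,8}&0&(42){:}\,6&\\
\hline
\E_7&\phi_{1,0}&63&(6.\emptyset){:}\,-32&\\
&\phi_{7,1}&45&(5.1){:}\,-24&(6.\emptyset){:}\,16\\
&\phi_{27,2}&35&(6.\emptyset){:}\,-4,\ (51.\emptyset){:}\,-16,\ (4.2){:}\,-20&\\
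&\phi_{21,3}&33&(5.1){:}\,-12&\\
&\phi_{21,6}&27&&(5.1){:}\,8\\
&\phi_{35,4}&27&(6.\emptyset){:}\,4&\\
&\phi_{56,3}&27&(5.1){:}\,-6&(6.\emptyset){:}\,-2,\ (4.2){:}\,14\\
&\phi_{120,4}&21&(4.11){:}\,-10,\ (31.2){:}\,-14&
 (5.1){:}\,2,\ (3.3){:}\,10,\ (41.1){:}\,12\\
&\phi_{15,7}&21&(3.3){:}\,-8&\\
&\phi_{168,6}&15&&(41.1){:}\,6\\
&\phi_{512,11}&0&(311.1){:}\,1,\ (32.1){:}\,5,\ (3.21){:}\,7&(31.11){:}\,-1\\
\hline
\E_8&\phi_{1,0}&120&\phi_{1,0}{:}\,-56&\\
&\phi_{8,1}&90&\phi_{7,1}{:}\,-44&\phi_{1,0}{:}\,28\\
&\phi_{35,2}&72&\phi_{1,0}{:}\,-8,\ \phi_{27,2}{:}\,-36&\\
&\phi_{112,3}&60&\phi_{7,1}{:}\,-14,\ \phi_{21,3}{:}\,-26,\ \phi_{56,3}{:}\,-32&
 \phi_{1,0}{:}\,-2,\ \phi_{27,2}{:}\,26\\
&\phi_{84,4}&60&\phi_{1,0}{:}\,4,\ \phi_{27,2}{:}\,-24&\\
&\phi_{560,5}&42&\phi_{105,5}{:}\,-20&
 \phi_{27,2}{:}\,8,\ \phi_{35,4}{:}\,16,\ \phi_{120,4}{:}\,22\\
&\phi_{567,6}&40&\phi_{27,2}{:}\,-4,\ \phi_{21,6}{:}\,-12,\ \phi_{120,4}{:}\,-18&
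 \phi_{56,3}{:}\,14,\ \phi_{105,5}{:}\,20\\
&\phi_{400,7}&36&&\phi_{35,4}{:}\,10\\
&\phi_{1344,8}&30&\phi_{27,2}{:}\,6&\phi_{189,7}{:}\,18\\
&\phi_{350,14}&24&\phi_{189,10}{:}\,-16&\\
&\phi_{525,12}&24&&\phi_{189,7}{:}\,12\\
&\phi_{1296,13}&20&\phi_{105,5}{:}\,2,\ \phi_{35,13}{:}\,-10&\phi_{21,6}{:}\,-6\\
&\phi_{4096,11}&15&\phi_{189,7}{:}\,-1,\ \phi_{315,7}{:}\,-5,&
 \phi_{210,6}{:}\,1,\ \phi_{405,8}{:}\,9\\
&&&\phi_{378,9}{:}\,-9,\ \phi_{336,11}{:}\,-11&\\
\hline
\end{array}$$
\caption{Elements of $\Sigma(\E_n)$ given by Lemma \ref{first}}\label{wit}
\end{table}

By Theorem \ref{fact}, the odd elements of $\Sigma(M)$ are permuted by
$d\mapsto2-d$. The values in Table \ref{wit}, together with the images of the
odd ones under this map, are exactly the numbers in Table \ref{sigma}. There
are $17$, $26$, and $40$ of them, so by \cite{LL} there are no others.

\section{Conclusion}\label{sec:concl}

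We now derive the main theorem and give an application.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fact}, $\Sigma(M)$ is a finite set of integers whose odd
members are permuted by $d\mapsto2-d$. The $R$-automorphism $q\mapsto-q^{-1}$
of $\Lambda$ has fixed ring $R$. It fixes $p_d$ for even $d$, and it
interchanges $p_d$ and $p_{2-d}$ for odd $d$. Hence $P_M\in R$.

Let $S$ be a commutative $R$-algebra. An element of $S$ is invertible if and
only if it is invertible in the free quadratic extension $S\otimes_R\Lambda$.
By Theorem \ref{fact}, $\prod_YD_Y$ is a unit of $\Lambda$ times a product of
positive powers of the $p_d$ with $d\in\Sigma(M)$. So all $D_Y$ are
invertible in $S$ if and only if $P_M$ is. Parts (i) and (iii) now follow
from Proposition \ref{test}.

For (ii) we use the known criterion for Hecke algebras. The split algebra
$\He(M)_K$ is semisimple if and only if all Schur elements are nonzero in $K$
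\cite[Theorem 7.4.7]{GP}. One of these is the Poincar\'e polynomial
$\sum_wq^{2\ell(w)}$. Each of them is the product of a positive integer, a
power of $q$, and a monic divisor of that polynomial. The primes dividing
these integers are exactly the bad primes; see the generic degrees in
\cite[Chapter 13]{Carter}. Thus (ii) follows from (i) and \eqref{pd}.
\end{proof}

The method also applies to a single representation. Let $M=\E_n$ and
$Y=\{n\}$. Let $E$ be the $\He_{Y,\Lambda}$-module of rank one on which the
standard generators act by $q$. The module $\mathcal L=V_{Y,\Lambda}\otimes E$
has rank $N$ and affords the generalized Lawrence--Krammer representation;
see \cite{CGW}. Its reducibility for $\E_6$ and complex parameters was
studied in \cite{LevE}.

\begin{Cor}
Let $\Lambda\to K$ be a homomorphism to a field in which $q^2\ne1$. Then
$\mathcal L_K$ is reducible if and only if $l=\pm q^3$ or $l$ is one of
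$$\begin{array}{llll}
q^{-21},&q^{-3},&-q^{-9}&\text{for }\E_6,\\
q^{-33},&q^{-5},&-q^{-15}&\text{for }\E_7,\\
q^{-57},&q^{-9},&-q^{-27}&\text{for }\E_8.
\end{array}$$
\end{Cor}

\begin{proof}
Let $G\in\Lambda$ be the determinant of $\Gamma_Y$ on $E^N$. By Lemma
\ref{simple}, $\mathcal L_K$ is reducible exactly when $G=0$ in $K$. In any
field, $G=0$ implies $D_Y=0$. So Lemma \ref{primes} gives
$$G=\pm q^al^b(q-1)^c(q+1)^{c'}
\prod_{d\in\Z}(l-q^{d-1})^{a_d}(l+q^{1-d})^{b_d},$$
with $a_d,b_d\ge0$ for $d\ne0$. The factors with $d=0$ are nonzero in $K$,
since $\delta\ne0$.

Localize $\Lambda$ at the kernel of the homomorphism to $\Q(\delta)$ with
$q,l\mapsto1$. There $G$ is a unit, because $\overline D_Y\ne0$. By
\eqref{pd}, $l-q^{d-1}$ is $(q-1)p_d$ times a unit with constant residue. So
the powers of $q-1$ cancel, and the residue of $G$ is a nonzero constant
times $\prod(\delta-d)^{a_d}$.

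At $q=l=1$ and $\delta\in\C^\times$, the module $U(1)$ is annihilated by
$e_ie_j$ for distinct non-adjacent $i,j$, and is generated by the line
$e_nU(1)$. It is therefore a quotient of the specialization of $\mathcal L$,
and equals it by dimension. Its radical is the common kernel of the $e_\al$.
By Lemma \ref{first}, for $d\ne0$ we have $a_d>0$ exactly when $d$ arises
from a trivial constituent of some $\mu^+$.

The standard generators of $\He_Y$ contain one letter $g_i$ each
\cite[Definition 7.8]{CW}. So $\sigma(G)$ is the corresponding determinant
for the module on which they act by $-q^{-1}$, which becomes the sign
character at $q=1$. The same argument shows that $b_d>0$ exactly when $d$
arises from a trivial constituent of some $\mu^-$.

All these trivial constituents appear in Table \ref{wit}, since in each of
its last two columns the degrees of the $\mu$ concerned add up to $N$.
Reading off the values of $d$ gives the result.
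\end{proof}

\begin{Remark}
The BMW algebra of a disconnected diagram is the tensor product of those of
its components. So, over an algebraically closed field, it is semisimple
exactly when each component satisfies Theorem \ref{main}(ii). As in
\cite{CW}, $\delta$ is invertible throughout, and we make no assertion about
forms of these algebras in which $\delta=0$.
\end{Remark}

\end{document}
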